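\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Roots of the Hilbert cube]{Parametric general position and roots of the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be locally compact $ANR$'s all of whose local homology groups vanish. We show that $X\times Y$ is a Hilbert cube manifold. In particular, the square of a space is the Hilbert cube exactly when the space is a compact $AR$ in which every point has acyclic complement. We also show that the total space of a Hurewicz fibration of locally compact $ANR$'s with Hilbert cube manifold fibers is a Hilbert cube manifold, whatever the dimension of the base. Both proofs use a device from the mapping theorems of dimension theory: the points of the base are coded by a Cantor set of levels of a real function.
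\end{abstract}

\maketitle

\section{Introduction}

Spaces are separable and metrizable, and maps are continuous. We write $\I=[0,1]$ and $Q=\I^\omega$. Homology is singular, with integer coefficients unless others are named.

Our starting point is \cite[Proposition 4.1]{v}. For a perfect map, it gives an $F_\sigma$-set whose removal makes all fibers $0$-dimensional and whose extension dimension does not exceed that of the fibers. The construction goes back to Sternfeld \cite{st} (see also \cite{ll}), and it needs no bound on the dimension of the base. We use it to remove the dimensional restrictions from two recognition theorems for $Q$-manifolds.

By Toru\'nczyk's theorem \cite{to}, a locally compact $ANR$ is a $Q$-manifold if and only if, for each $n$, any two maps of $\I^n$ into it can be approximated by maps with disjoint images. The case $n=2$ of this condition is the {\em disjoint disks property}. Daverman and Walsh \cite{dw} showed that the remaining cases can be replaced by a homological condition: any two relative homology classes have disjoint carriers. A pointwise consequence of that condition is that $X$ has {\em trivial local homology}, that is, $H_*(X,X\setminus\{x\})=0$ for all $x\in X$. Trivial local homology allows one to push a cycle off any finite-dimensional closed set. This does not suffice to push it off another cycle, whose support may be infinite-dimensional.

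Our first result is that in a product the pointwise condition is enough.

\begin{thm}\label{product}
Let $X$ and $Y$ be locally compact $ANR$'s with trivial local homology. Then $X\times Y$ is a $Q$-manifold.
\end{thm}

Earlier results of this kind assume that cycles or singular polyhedra can be made thin. For example, Banakh and Repov\v{s} \cite{br}, building on \cite{dw}, proved that $X^2$ is a $Q$-manifold if some finite power of $X$ is, provided maps of compact polyhedra into $X$ can be approximated by maps with countable-dimensional images. Without such an assumption, the multiplication formulas of Banakh and Valov \cite{bv} separate $n$-cells in products whose number of factors grows with $n$. One factor is not enough, as the quotient of $Q$ by an arc with non-simply connected complement shows. We deduce Theorem~\ref{product} from a sharp general position statement for cells of finite dimension, Proposition~\ref{finite}.

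The second result concerns fibrations.

\begin{thm}\label{fibration}
Let $p\colon E\to B$ be a Hurewicz fibration between locally compact $ANR$'s whose fibers are $Q$-manifolds. Then $E$ is a $Q$-manifold.
\end{thm}

For compact fibers and a finite-dimensional base this follows from the local triviality theorem of Chapman and Ferry \cite{cf}. Toru\'nczyk and West \cite{tw} showed that local triviality can fail over an infinite-dimensional base. As far as we know, Theorems~\ref{product} and~\ref{fibration} are new in the stated generality. In Section~4 we apply them to describe all finite roots of $Q$-manifolds, and to fiber products and cell-like maps.

For a compactum $K$, the space $C(K,X)$ carries the uniform topology, and {\em almost every} map means every map in some dense $G_\delta$-set. We often use that if $X$ is an $ANR$, $f\in C(K,X)$ and $P\subset K$ is closed, then every map sufficiently close to $f|P$ extends to a map close to $f$.

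A closed set $A\subset X$ is a {\em $Z_n$-set} if the maps missing $A$ are dense in $C(\I^n,X)$. It is a {\em homological $Z_n$-set} if $H_j(U,U\setminus A)=0$ for all open $U\subset X$ and all $j\leq n$. The index $\infty$ means that this holds for all $n$. We need the following facts about closed subsets of an $ANR$ (see \cite{bck}).
\begin{itemize}
\item[(Z)] Every $Z_n$-set is a homological $Z_n$-set, and the converse holds for $n\leq1$. A $Z_2$-set which is a homological $Z_n$-set is a $Z_n$-set.
\end{itemize}
In a $Q$-manifold, finite sets are $Z_\infty$-sets and maps of compacta can be approximated by embeddings \cite{ch}.

\section{General position in products}

Here we prove Theorem~\ref{product}. The first two lemmas are also needed in Section~3. When $q$ is the identity, the first one is a known argument from \cite{dw}.

\begin{lem}\label{dim}
Let $A\subset X$ be closed and $q\colon A\to T$ a map with $\dim T\leq d<\infty$. If every fiber of $q$ is a homological $Z_{n+d}$-set in $X$, then $A$ is a homological $Z_n$-set in $X$.
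\end{lem}

\begin{proof}
We use induction on $d$, for all $n$ at once, starting from the empty case $d=-1$. Let $U$ be open, $j\leq n$ and $z\in H_j(U,U\setminus A)$. For a closed set $F\subset T$ put $h_i(F)=H_i(U,U\setminus q^{-1}(F))$. Call $F$ {\em null} if the image of $z$ in $h_j(F)$ is zero. Equivalently, $z$ is represented by a chain whose support misses $q^{-1}(F)$.

Points of $T$ are null and supports are compact. Hence every point has a null neighborhood, and there is a compact set $T_0$ such that all closed sets missing $T_0$ are null. Cover $T_0$ by open sets $V_1,\dots,V_m$ with null closures and with boundaries of dimension $\leq d-1$. The sets $\overline{V_i}\setminus\bigcup_{l<i}V_l$ and $T\setminus\bigcup_lV_l$ are null and cover $T$. Their pairwise intersections have dimension $\leq d-1$.

If $\dim (F\cap F')\leq d-1$, the first group in the Mayer--Vietoris sequence
$$h_{j+1}(F\cap F')\to h_j(F\cup F')\to h_j(F)\oplus h_j(F')$$
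vanishes by the inductive hypothesis. Adding the members of our cover one at a time, we find that $T$ is null. Thus $z=0$.
\end{proof}

For a map $p\colon E\to B$ we write $E_b=p^{-1}(b)$. A {\em slicing function} for $p$ is a map $r\colon\Omega\to E$, defined on an open neighborhood $\Omega$ of $\{(p(e),e):e\in E\}$ in $B\times E$, such that
$$p(r(b,e))=b\quad\text{and}\quad r(p(e),e)=e.$$
The projection of a product has a slicing function. Having one is preserved by pullbacks and by restriction to open subsets of $E$.

\begin{lem}\label{slice}
Suppose $B$ is an $ANR$, $p\colon E\to B$ has a slicing function and $K\subset E$ is closed. If $K\cap E_b$ is a homological $Z_n$-set in $E_b$ for each $b$, then $K$ is a homological $Z_n$-set in $E$.
\end{lem}

\begin{proof}
We first treat a Euclidean base.

\textit{Claim $1$. If $B$ is open in $\R^N$, then each $L=K\cap E_b$ is a homological $Z_{n+N}$-set in $E$.}

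The hypotheses pass to open subsets of $E$, so it suffices to show that $H_j(E,E\setminus L)=0$ for $j\leq n+N$. Let $W=\Omega\cap(B\times E_b)$, and identify $E_b$ with $\{b\}\times E_b\subset W$. On a small open neighborhood $V$ of $E_b$ in $E$, the formulas
$$\varphi(e)=(p(e),r(b,e)),\qquad \theta_t(e)=r\big(p(e),r((1-t)p(e)+tb,e)\big)$$
define a map $\varphi\colon V\to W$ and a homotopy from the inclusion $V\subset E$ to $r\circ\varphi$. The maps $\varphi$, $r|W$ and $\theta_t$ commute with the projections to $B$ and fix $E_b$ pointwise. So they preserve the complement of $L$. Therefore the excision isomorphism $H_j(V,V\setminus L)\to H_j(E,E\setminus L)$ factors through $H_j(W,W\setminus L)$. By excision and the K\"unneth formula, this group is $H_{j-N}(E_b,E_b\setminus L)=0$. The claim follows.

Claim 1 and Lemma~\ref{dim}, applied to $p|K$, prove the lemma when $B$ is open in $\R^N$. In general it again suffices to show that each $z\in H_j(E,E\setminus K)$, $j\leq n$, is zero. The class $z$ is the image of a class under a map $f\colon(P,P_0)\to(E,E\setminus K)$ of a compact polyhedral pair. Embed $P$ in some $\R^N$ and extend $p\circ f$ to a map $O\to B$ of an open neighborhood of $P$. Let $E'\to O$ be the pullback of $p$ and $K'\subset E'$ the preimage of $K$. Then $f$ factors through $(E',E'\setminus K')$, and $H_j(E',E'\setminus K')=0$ by the Euclidean case.
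\end{proof}

For the rest of the section we fix integers $n,k\geq2$ and locally compact $ANR$'s $X$ and $Y$. We assume that the points of $X$ are homological $Z_n$-sets and the points of $Y$ are homological $Z_k$-sets. In particular, neither space has isolated points. We also fix countable dense sets $D_X\subset X$ and $D_Y\subset Y$.

By Lemma~\ref{dim} and (Z), compacta of dimension $\leq1$ in $X$ are $Z_1$-sets. Every path in an $ANR$ can be approximated by one whose image is a finite union of arcs and points. Hence any two paths in $X$ can be approximated by disjoint paths. The Baire theorem now gives the following facts, which hold for $Y$ as well.
\begin{itemize}
\item Almost every map of a finite graph into $X$ is an embedding missing $D_X$.
\item If $F\subset X$ is a countable union of $Z_1$-sets, then $\dim u^{-1}(F)\leq0$ for almost every $u\colon\I^2\to X$. Indeed, almost every $u$ sends all points having a rational coordinate into $X\setminus F$.
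\end{itemize}

\begin{lem}\label{tilt}
Let $\Gamma\subset X$ be a finite graph without isolated points, $P$ a compactum, and $v=(v_1,v_2)\colon P\to\Gamma\times Y$ a map with $\dim v_2^{-1}(D_Y)\leq0$. Then $v_1$ can be approximated by maps $v_1'\colon P\to\Gamma$ such that $(v_1',v_2)(P)$ is a $Z_2$-set in $X\times Y$.
\end{lem}

\begin{proof}
The set $T=v_2^{-1}(D_Y)$ is $\sigma$-compact. On any two disjoint compact subsets of $T$, a map into $\Gamma$ can be approximated by locally constant maps with disjoint images. So almost every $v_1'\colon P\to\Gamma$ is injective on $T$. Take such a map and let $K=(v_1',v_2)(P)$. Each slice $\{y:(x,y)\in K\}$ is closed and contains at most one point of $D_Y$. Hence it is nowhere dense in $Y$.

Let $f=(f_1,f_2)\colon\I^2\to X\times Y$. After a small change of $f_1$, the compactum $S=f_1^{-1}(\Gamma)$ has dimension $\leq0$. For $s\in S$ choose $y_s$ close to $f_2(s)$ with $(f_1(s),y_s)\notin K$. The same point $y_s$ works on a neighborhood of $s$. We thus get a locally constant map $f_2'\colon S\to Y$, close to $f_2|S$, with $(f_1(s),f_2'(s))\notin K$ on $S$. Extend $f_2'$ over $\I^2$ to a map close to $f_2$. Then $(f_1,f_2')$ misses $K$.
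\end{proof}

We shall use the following notation three times. Take a triangulation of $\I^2$ with $1$-skeleton $G$, and a smaller concentric triangle inside each of its triangles. Let $P_2$ be the union of the smaller triangles and $P_1$ the closure of its complement. Choose maps $\rho,\rho'\colon\I^2\to\I^2$, sending each triangle of the triangulation into itself, such that
\begin{itemize}
\item $\rho(P_1)=G$, and $\rho$ maps $\I^2\setminus P_1$ homeomorphically onto $\I^2\setminus G$;
\item $\rho'(P_2)$ is finite.
\end{itemize}
Both maps are close to the identity when the triangulation is fine.

Results like the next one, and this way of splitting a disk, are familiar from the work of Bass \cite{ba} and Daverman \cite{da} on products.

\begin{lem}\label{ddp}
$X\times Y$ has the disjoint disks property.
\end{lem}

\begin{proof}
Let $f,g\colon\I^2\to X\times Y$ and take a fine triangulation. Approximate $g_1$ by a map $u$ which embeds $G$ into $X\setminus D_X$ and satisfies $\dim u^{-1}(D_X)\leq0$. Replace $g$ by $(u\circ\rho,g_2\circ\rho')$. Now $g_1(P_1)$ is a finite graph $\Gamma$ and $\dim g_1^{-1}(D_X)\leq0$. The finite set $g_2(P_2)$ lies in a union of finitely many disjoint arcs.

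Apply Lemma~\ref{tilt}, with the factors interchanged, to $g|P_2$. After a small change of $g_2$ alone, $g(P_2)$ is a $Z_2$-set, and we move $f$ off it. All further changes are taken so small that $f(\I^2)$ and $g(P_2)$ stay disjoint. Change $g_2$ again so that $\dim g_2^{-1}(D_Y)\leq0$. We still have $g_1(P_1)=\Gamma$, so by Lemma~\ref{tilt} a small change of $g_1$ makes $g(P_1)$ a $Z_2$-set. Finally, move $f$ off $g(P_1)$.
\end{proof}

The sets in the next lemma are those of Sternfeld's construction for the projection $X\times Y\to X$. The point is that they can be avoided.

\begin{lem}\label{code}
Let $h\colon Y\to\I$ be a map, $C\subset\I$ a Cantor set with $h^{-1}(C)$ nowhere dense, and $\gamma\colon C\to X$ a map. Then
$$A(h,\gamma)=\{(\gamma(h(y)),y):y\in h^{-1}(C)\}$$
is a $Z_{n+1}$-set in $X\times Y$.
\end{lem}

\begin{proof}
The set $A=A(h,\gamma)$ is closed. The fibers of the map $A\to C$, $(x,y)\mapsto h(y)$, have the form $L=\{x\}\times F$ with $F$ closed and nowhere dense in $Y$. We have $H_0(V,V\setminus F)=0$ for all open $V\subset Y$. By the K\"unneth formula, $H_j(O,O\setminus L)=0$ for $j\leq n+1$ whenever $O$ is a product of open sets. The Mayer--Vietoris sequence extends this to finite unions of such products, and compactness of supports extends it to all open sets. By Lemma~\ref{dim} with $d=0$, $A$ is a homological $Z_{n+1}$-set.

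By (Z), it remains to show that $A$ is a $Z_2$-set. Let $g=(g_1,g_2)\colon\I^2\to X\times Y$ and take a fine triangulation. We may assume that $g_2$ sends the finite set $\rho'(P_2)$ outside $h^{-1}(C)$. Put $\chi=h\circ g_2\circ\rho'$. Then the compactum $T=\chi^{-1}(C)$ lies in $P_1$.

For $c\in C$, approximate $g_1|G$ by a map missing $\gamma(c)$. It also misses $\gamma(c')$ for $c'$ near $c$. Using a clopen partition of $C$, we obtain a map $w\colon G\times C\to X$ such that $w(a,c)$ is close to $g_1(a)$ and $w(a,c)\neq\gamma(c)$. The map $s\mapsto w(\rho(s),\chi(s))$ on $T$ extends to a map $g_1'\colon\I^2\to X$ close to $g_1\circ\rho$. Then $(g_1',g_2\circ\rho')$ approximates $g$ and misses $A$.
\end{proof}

\begin{pro}\label{finite}
For almost every $g\colon\I^{n+1}\to X\times Y$, the image of $g$ is a $Z_k$-set which meets each $\{x\}\times Y$ in a set of dimension $\leq0$.
\end{pro}

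\begin{proof}
Choose maps $h_i\colon Y\to\I$, $i\geq1$, separating the points of $Y$, and non-empty compacta $X_l$, $l\geq1$, covering $X$. For each $i$ and each non-degenerate interval $J\subset\I$ with rational ends, take a Cantor set $C_{iJ}\subset J\setminus h_i(D_Y)$. The closed set $h_i^{-1}(C_{iJ})$ misses $D_Y$, so it is nowhere dense. Take surjections $\gamma_{iJl}\colon C_{iJ}\to X_l$. By Lemma~\ref{code}, the countably many sets $A_{iJl}=A(h_i,\gamma_{iJl})$ are $Z_{n+1}$-sets.

By Lemma~\ref{ddp} and the Baire theorem, there are embeddings $d_j\colon\I^2\to X\times Y$, $j\geq1$, with pairwise disjoint images, such that every tail of the sequence is dense in $C(\I^2,X\times Y)$. So each $d_j(\I^2)$ is a $Z_2$-set. Points of $X\times Y$ are homological $Z_{n+k+1}$-sets by the K\"unneth formula. Hence $d_j(\I^2)$ is a homological $Z_{n+k-1}$-set by Lemma~\ref{dim}. Since $k\geq2$, it is a $Z_{n+1}$-set by (Z).

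Therefore, for almost every $g$, the compactum $K=g(\I^{n+1})$ misses all $A_{iJl}$ and all $d_j(\I^2)$. The latter condition makes $K$ a $Z_2$-set.

Suppose a slice $K_x=\{y:(x,y)\in K\}$ has positive dimension. Then it contains a non-degenerate continuum, so $h_i(K_x)\supset J$ for some $i$ and $J$. Choose $l$ with $x\in X_l$, then $c\in C_{iJ}$ with $\gamma_{iJl}(c)=x$, and then $y\in K_x$ with $h_i(y)=c$. We get $(x,y)\in K\cap A_{iJl}$, which is impossible.

Thus $\dim K_x\leq0$ for all $x$, and each $K_x$ is a homological $Z_k$-set in $Y$ by Lemma~\ref{dim}. By Lemma~\ref{slice} and (Z), $K$ is a $Z_k$-set.
\end{proof}

In particular, any maps of $\I^{n+1}$ and $\I^k$ into $X\times Y$ can be approximated by maps with disjoint images. The example $X=\R^{n+1}$, $Y=\R^{k+1}$ shows that neither dimension can be raised. If $X$ and $Y$ have trivial local homology, then $n$ and $k$ are arbitrary, and Toru\'nczyk's theorem gives Theorem~\ref{product}.

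\section{General position in fibrations}

We now prove Theorem~\ref{fibration}. We use the theorem of Daverman and Walsh \cite{dw} in the following form. Their hypothesis asks only for disjoint \v{C}ech carriers, and the support of a singular relative cycle is such a carrier.
\begin{itemize}
\item[(DW)] Let $E$ be a locally compact $ANR$ with the disjoint disks property. Suppose that any two classes $z_i\in H_{j_i}(U_i,V_i)$, $i=1,2$, where $V_i\subset U_i$ are open in $E$, are represented by relative cycles with disjoint supports. Then $E$ is a $Q$-manifold.
\end{itemize}
We also use two selection theorems of Michael \cite{mi}.
\begin{itemize}
\item[(M)] Let $\Phi$ be a lower semi-continuous map from a compactum $S$ to the non-empty closed subsets of a completely metrizable space. If $\dim S=0$, then $\Phi$ has a continuous selection. If $\dim S\leq m+1$ and the values of $\Phi$ form an equi-$LC^m$ family, then every continuous selection on a closed subset of $S$ extends to a neighborhood of that subset.
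\end{itemize}

The first lemma is a routine consequence of (M).

\begin{lem}\label{select}
Let $E$ be a completely metrizable $ANR$ and let $p\colon E\to B$ have a slicing function. Suppose $K\subset E$ is closed and each $K\cap E_b$ is a $Z_\infty$-set in $E_b$. Then every map $f\colon S\to E$ of a finite-dimensional compactum can be approximated by maps $f'\colon S\to E\setminus K$ with $p\circ f'=p\circ f$. In particular, $K$ is a $Z_\infty$-set in $E$.
\end{lem}

\begin{proof}
The slicing function shows that $p$ is open and that each $E_b$ is a neighborhood retract of $E$, hence an $ANR$. The space $E^*=(E\times\I)\setminus(K\times(0,1])$ is completely metrizable. For $(s,t)\in S\times\I$ put
$$\Phi(s,t)=E^*\cap\big(E_{p(f(s))}\times\{t\}\big).$$
These sets are closed in $E^*$. Since $p$ is open and $E_b\setminus K$ is dense in $E_b$, they are non-empty and $\Phi$ is lower semi-continuous.

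Let $U$ be an open neighborhood of a point of $E$. Choose smaller neighborhoods $V\subset U'$ such that $r$ maps $p(U')\times U'$ into $U$ and $V$ contracts in $U'$. Applying $r(b,\cdot)$ to the contraction shows that every singular sphere in $V\cap E_b$ contracts in $U\cap E_b$. If the sphere misses $K$, it contracts in $(U\cap E_b)\setminus K$, because $K\cap E_b$ is a $Z_\infty$-set in the $ANR$ $E_b$. So the values of $\Phi$ are equi-$LC^m$ for every $m$.

By (M), the selection $(s,0)\mapsto(f(s),0)$ extends over some $S\times[0,\delta]$. Its levels with small $t>0$ are the required maps.
\end{proof}

From now on $p\colon E\to B$ is as in Theorem~\ref{fibration}. Nearby points of the $ANR$ $B$ can be joined by paths which depend continuously on their ends and are constant when the ends coincide. Since $B$ is metrizable, $p$ has a lifting function which lifts constant paths to constant paths \cite{hu}. Together these give a slicing function $r\colon\Omega\to E$.

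A small change of a map $g\colon\I^2\to E$ on a closed set, if it preserves $p\circ g$, extends to such a change on $\I^2$. Indeed, take any extension $g'$ close to $g$ and replace it by $s\mapsto r(p(g(s)),g'(s))$.

\begin{lem}\label{ddp2}
$E$ has the disjoint disks property.
\end{lem}

\begin{proof}
Let $f,g\colon\I^2\to E$. Take a fine triangulation, with $G,P_1,P_2,\rho,\rho'$ as in Section~2. Approximate $p\circ g$ by a map $u$ with $\dim u(G)\leq1$, and replace $g$ by the nearby map
$$s\mapsto r\big(u(\rho(s)),g(\rho'(s))\big).$$
Now $\dim p(g(P_1))\leq1$, and $g(P_2)$ meets each fiber in a finite set. By Lemma~\ref{select} we can move $f$ off $g(P_2)$. It remains to separate $f(\I^2)$ from $g(P_1)$ by arbitrarily small changes.

Cover $P_1$ by finitely many closed sets $P\subset P_1$ with $p(g(P))\times g(P)\subset\Omega$. Cover $\I^2$ by finitely many closed sets $P'$ with $p(f(P'))\times f(P')\subset\Omega$. We treat the pairs $(P,P')$ in turn, by changes which preserve $p\circ f$ and $p\circ g$. We take them so small that these inclusions and all earlier separations persist.

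For one such pair, let $\mathcal E$ be the set of triples $(b,v,w)$ in $B\times C(P,E)\times C(P',E)$ such that the images of $v$ and $w$ lie in $E_b$. The formula $(b,v,w)\mapsto(b,r(b,v(\cdot)),r(b,w(\cdot)))$ retracts a neighborhood onto the closed set $\mathcal E$. So $\mathcal E$ is a completely metrizable $ANR$, and the same formula gives a slicing function for $\mathcal E\to B$.

The triples with $v(P)\cap w(P')\neq\varnothing$ form a closed set $\mathcal K$. It meets each fiber of $\mathcal E$ in a $Z_\infty$-set, because maps of $\I^m\times P$ and $\I^m\times P'$ into the $Q$-manifold $E_b$ can be approximated by maps with disjoint images.

The compactum $S=p(g(P))\cap p(f(P'))$ has dimension $\leq1$. By Lemma~\ref{select}, the map
$$S\to\mathcal E,\qquad b\mapsto\big(b,\ r(b,g(\cdot))|P,\ r(b,f(\cdot))|P'\big)$$
can be approximated by a map $b\mapsto(b,v_b,w_b)$ missing $\mathcal K$. Put $g'(s)=v_{p(g(s))}(s)$ for $s\in P$ with $p(g(s))\in S$, and $f'(s)=w_{p(f(s))}(s)$ for $s\in P'$ with $p(f(s))\in S$. These maps are close to $g$ and $f$ and have the same projections. Extend them over $\I^2$ keeping both properties. A common point of $g'(P)$ and $f'(P')$ would lie over some $b\in S$, hence in $v_b(P)\cap w_b(P')=\varnothing$.
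\end{proof}

This argument stops at disks, since the image in $B$ of a higher skeleton may be infinite-dimensional. To go further we again code the base by levels of a function.

\begin{lem}\label{sets}
There are finite-dimensional compacta $A_i\subset E$, $i\geq1$, such that every compactum $K\subset E\setminus\bigcup_iA_i$ is a homological $Z_\infty$-set in $E$.
\end{lem}

\begin{proof}
Up to homeomorphism there are countably many non-empty compact polyhedra $P$. For each of them, let $\mathcal S_P$ be the space of embeddings $\varphi\colon P\times\I\to E$ whose image lies in a single fiber $E_{\pi(\varphi)}$. It is a $G_\delta$-subset of $C(P\times\I,E)$, hence completely metrizable. The map $\pi\colon\mathcal S_P\to B$ is open. Indeed, for $b$ near $\pi(\varphi)$ the map $r(b,\varphi(\cdot))$ is close to $\varphi$, and it can be approximated by embeddings into $E_b$.

The space $\mathcal S_P$ has a countable base of open sets $\mathcal O$, each admitting a map $h\colon E\to\I$ such that
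$$h(\varphi(P\times\{0\}))=\{0\}\quad\text{and}\quad h(\varphi(P\times\{1\}))=\{1\}\quad\text{for all }\varphi\in\mathcal O.$$
Fix one $h$ for each $\mathcal O$, and write the open set $\pi(\mathcal O)$ as a countable union of non-empty compacta $N$. Let $C\subset(0,1)$ be a Cantor set. By (M), a surjection $C\to N$ lifts through $\pi$ to a map $c\mapsto\varphi_c$ from $C$ to $\mathcal O$. Put
$$L=\{(c,w)\in C\times(P\times\I):h(\varphi_c(w))=c\},$$
$$A(P,\mathcal O,N)=\{\varphi_c(w):(c,w)\in L\}.$$
The map $(c,w)\mapsto\varphi_c(w)$ is injective on $L$, because $h$ recovers $c$ and each $\varphi_c$ is injective. Hence $A(P,\mathcal O,N)$ is a finite-dimensional compactum. We list all these sets as $A_1,A_2,\dots$.

Let $K$ be a compactum missing all $A_i$. By Lemma~\ref{slice}, it is enough to prove the following.

\textit{Claim $2$. For each $b\in B$, the set $K\cap E_b$ is a homological $Z_\infty$-set in $E_b$.}

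Let $U\subset E_b$ be open and $z\in H_j(U,U\setminus K)$. Write $z=f_*(\zeta)$, where $(P,P_0)$ is a compact polyhedral pair, $f\colon(P,P_0)\to(U,U\setminus K)$ and $\zeta\in H_j(P,P_0)$. Put $W=P\times\I$, let $\bar f\colon W\to U$ be the constant homotopy of $f$, and regard $\zeta$ as a class in $H_j(W,P_0\times\I)$.

Approximate $\bar f$ by an embedding into $E_b$ and take a small basic neighborhood $\mathcal O$ of this embedding. Then $b$ lies in one of the compacta $N\subset\pi(\mathcal O)$. So there is $c\in C$ such that $\varphi=\varphi_c$ maps $W$ into $E_b$ and is close to $\bar f$. For sufficiently close approximations, $\varphi$ and $\bar f$ are homotopic as maps $(W,P_0\times\I)\to(U,U\setminus K)$.

Since $K$ misses $A(P,\mathcal O,N)$, the function $h\circ\varphi$ omits the value $c$ on $\varphi^{-1}(K)$. Thus $\varphi^{-1}(K)$ is the union of disjoint compacta $K_-$ and $K_+$, on which $h\circ\varphi<c$ and $h\circ\varphi>c$, respectively. The set $K_-$ misses $P\times\{1\}$ and $K_+$ misses $P\times\{0\}$. The class $\zeta$ can be represented on either end of $W$, so its image in
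$$H_j(W,W\setminus\varphi^{-1}(K))\cong H_j(W,W\setminus K_-)\oplus H_j(W,W\setminus K_+)$$
is zero. Consequently $z=\varphi_*(\zeta)=0$.
\end{proof}

By Lemma~\ref{ddp2} and (DW), the next proposition finishes the proof of Theorem~\ref{fibration}.

\begin{pro}
Let $V_i\subset U_i$ be open in $E$ and $z_i\in H_{j_i}(U_i,V_i)$, $i=1,2$. Then $z_1$ and $z_2$ are represented by relative cycles with disjoint supports.
\end{pro}

\begin{proof}
If $A$ is a homological $Z_\infty$-set and $V\subset U$ are open, the five lemma shows that $H_*(U\setminus A,V\setminus A)\to H_*(U,V)$ is an isomorphism. Points of $E$ are $Z_\infty$-sets by Lemma~\ref{select}. So, by Lemma~\ref{dim}, this remark applies to each set $A_i$ from Lemma~\ref{sets}.

Choose an open set $W_0\subset U_1$ with compact closure such that $z_1$ comes from $H_{j_1}(W_0,W_0\cap V_1)$. Suppose $W_{i-1}$ has been chosen with the same properties. Then $z_1$ has a representative supported in $W_{i-1}\setminus A_i$. Let $W_i$ be an open neighborhood of its support with $\overline{W_i}\subset W_{i-1}\setminus A_i$.

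The compactum $K=\bigcap_i\overline{W_i}$ misses all $A_i$, so it is a homological $Z_\infty$-set. Hence $z_2$ has a representative whose support misses $K$. By compactness this support misses some $W_i$, and $W_i$ contains a representative of $z_1$.
\end{proof}

\section{Some recognition theorems for $Q$-manifolds}

We begin with the description of the finite roots of $Q$-manifolds. It removes the countable-dimensional approximation hypothesis from the result of \cite{br} quoted in the introduction.

\begin{thm}
For a space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $X$ is a locally compact $ANR$ with trivial local homology;
\item[(2)] $X^m$ is a $Q$-manifold for every integer $m\geq2$;
\item[(3)] $X^m$ is a $Q$-manifold for some integer $m\geq1$.
\end{enumerate}
For $m\geq2$, the power $X^m$ is homeomorphic to $Q$ if and only if $X$ is a compact $AR$ and $X\setminus\{x\}$ has the homology of a point for every $x\in X$.
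\end{thm}

\begin{proof}
By the K\"unneth formula, (1) passes to finite powers. So Theorem~\ref{product}, applied to $X\times X^{m-1}$, gives $(1)\Rightarrow(2)$. Clearly $(2)\Rightarrow(3)$.

Assume (3). As a retract of $X^m$, the space $X$ is a locally compact $ANR$. For any field $F$, the $m$-th tensor power of $H_*(X,X\setminus\{x\};F)$ is the local homology of $X^m$ at $(x,\dots,x)$, which is zero. Thus $H_*(X,X\setminus\{x\};F)=0$ for all fields, and the integral groups vanish too.

The last assertion follows because $Q$ is the only compact contractible $Q$-manifold \cite{ch}.
\end{proof}

The two main theorems combine into a parametric version of the first.

\begin{thm}
Let $p_i\colon E_i\to B$, $i=1,2$, be Hurewicz fibrations between locally compact $ANR$'s whose fibers have trivial local homology. Then the fiber product $E_1\times_BE_2$ is a $Q$-manifold.
\end{thm}

\begin{proof}
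Let $r$ be a slicing function for $p_2$. The map $(e_1,e_2)\mapsto(e_1,r(p_1(e_1),e_2))$ retracts a neighborhood onto the closed subset $E_1\times_BE_2$ of $E_1\times E_2$. So the fiber product is a locally compact $ANR$. Its projection to $B$ is a Hurewicz fibration. The fibers of $p_1$ and $p_2$ are locally compact $ANR$'s, so the fibers of this projection are $Q$-manifolds by Theorem~\ref{product}. Now apply Theorem~\ref{fibration}.
\end{proof}

In the last application there is no restriction on the size of the set of non-degenerate fibers.

\begin{thm}
Let $f_i\colon M_i\to X_i$, $i=1,2$, be perfect cell-like maps of $Q$-manifolds onto $ANR$'s, each fiber being finite-dimensional. Then $f_1\times f_2$ can be approximated by homeomorphisms.
\end{thm}

\begin{proof}
The spaces $X_i$ are locally compact. A perfect cell-like map between $ANR$'s is a homotopy equivalence over every open set \cite{ha}. Hence
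$$H_*(X_i,X_i\setminus\{x\})\cong H_*(M_i,M_i\setminus f_i^{-1}(x)),$$
and the right side is zero by Lemma~\ref{dim}. By Theorem~\ref{product}, $X_1\times X_2$ is a $Q$-manifold. Perfect cell-like maps between $Q$-manifolds can be approximated by homeomorphisms \cite{ch}.
\end{proof}

The corresponding question for a single space is not settled here. We do not know whether every locally compact $ANR$ with trivial local homology and the disjoint disks property is a $Q$-manifold.

\end{document}
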